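\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\bar{\mathbb E}}
\newcommand{\Pb}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\un}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{Optimal Resolvent Estimates\\ for Large Dimensional Robust Scatter Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regularized robust scatter matrix $\hat C$ of $n$ observations $x_i=\sqrt{\tau_i}z_i+m$ in dimension $p=O(n)$, where the $z_i$ are independent concentrated vectors whose laws may differ. We show that $\tr A(\hat C+zI)^{-1}$ lies within $O(\|A\|_F/\sqrt n+\beta\|A\|_*)$ of a deterministic equivalent, with Gaussian tails. The number $\beta$ measures the roughness of the weight function $u$. It never exceeds $n^{-1/2}$, and it is $O(1/n)$ for smooth weights, in which case the Stieltjes transform is determined to precision $1/n$. Both error terms are necessary. The scales $\tau_i$ need no moment, and they are arbitrary when the covariance matrices are uniformly invertible and $\sup_t tu(t)<1$. The estimate also holds for Tyler's estimator without regularization.
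\end{abstract}

\section{Introduction}

A few very large observations are enough to ruin a sample covariance matrix. The M-estimators of scatter \cite{Mar,Tyl} remedy this by weighting each observation according to its size. Their regularized version \cite{OT} solves
\begin{equation}\label{eq:C}
\hat C=\frac1n\sum_{i=1}^nu(\hat\Delta_i)x_ix_i^T,\qquad \hat\Delta_i=\frac1nx_i^T(\hat C+\gamma I)^{-1}x_i .
\end{equation}
When $p$ and $n$ are comparable, $\hat C$ is usually studied by showing that all the weights $u(\hat\Delta_i)$ are close to deterministic numbers \cite{CPS,CM,ZCS,AMMC}. Romanov, Kur and Nadler \cite{RKN} bound these deviations by $\sqrt{\log n/n}$ for several classes of i.i.d.\ data. Louart and Couillet \cite{LC} treat concentrated data $x_i=\sqrt{\tau_i}z_i+m$ with different laws. Their main theorem estimates $\tr A(\hat C+zI)^{-1}$, for real $z>0$, with an error $\|A\|_*/\sqrt n$. It assumes that $u$ is bounded, that $tu(t)<1$ and that $\frac1n\sum\tau_i=O(1)$.

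For the Stieltjes transform this gives the precision $n^{-1/2}$. For a matrix with deterministic weights the precision is $1/n$, because $\|A\|_*$ can be replaced by $\|A\|_F$; see \cite{Lou} and its references. A uniform bound on the weights cannot close this gap, since each weight does fluctuate at scale $n^{-1/2}$. Couillet, Kammoun and Pascal \cite{CKP} found that these fluctuations average out in one case: for the regularized Tyler estimator and Gaussian $z_i$ with a common covariance, freezing the weights changes a bilinear form by $O(n^{-1+\ep})$. The present article makes three contributions.

First, we obtain the optimal error in the model of \cite{LC}, for complex $z$ and with no logarithmic loss. It is the error $\|A\|_F/\sqrt n$ of deterministic weights, plus a bias caused by the roughness of $u$. The bias is negligible for smooth $u$. For rough $u$, we show that no equivalent computed from second moments can avoid it.

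Second, we relax the hypotheses. The function $u$ may be unbounded and $tu(t)$ may exceed $1$. The moment condition on $\tau$ gives way to a count of the large scales, with a sharp threshold. If the covariance matrices are uniformly invertible and $\sup_ttu(t)<1$, no condition on $\tau$ remains.

Third, we cover Tyler's estimator with $\gamma=0$. The analysis of \cite{RKN} requires a small ball property, and its authors ask whether this can be avoided. We show that it can for Lipschitz concentrated data (they assume only convex concentration).

We take from \cite{LC} the class of stable weights, the function $\eta$ below, and the use of a contraction for relative distances. Our main observation is that the Jacobian of this contraction is a reversible sub-Markov matrix. It therefore also contracts in a weighted $\ell^2$ norm, and it can be averaged. The block linearization is standard \cite{KY}, and the stability argument in Proposition~\ref{pro:lin} is of the kind used in \cite{HLN,Lou}. A spectral gap also underlies the study of Tyler's estimator in \cite{FM}.

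\section{Main Result}\label{sec:main}

We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $|\cdot|$, $|\cdot|_4$, $|\cdot|_\infty$ for the $\ell^2$, $\ell^4$, $\ell^\infty$ norms of vectors. Fix $K\ge2$. The constants $C,c>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $K$ and, where relevant, on the order of a moment.

The data are $x_i=\sqrt{\tau_i}z_i+m$, with $\tau_i>0$ and $m\in\mathbb R^p$ deterministic. Set $\Sigma_i=\Cov(z_i)$, $S_i=\E x_ix_i^T$ and $\phi(t)=tu(t)$. The suprema $u^\infty$ of $u$ and $\phi^\infty$ of $\phi$ may be infinite. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $p\le Kn$, the $z_i$ are independent and $|\E z_i|\le K$. Every real function $f$ of $Z=(z_1,\dots,z_n)$ that is $1$-Lipschitz for $\|\cdot\|_F$ satisfies $\Pb(|f(Z)-\E f(Z)|\ge t)\le Ke^{-t^2/K}$.
\item[(H2)] $u:(0,\infty)\to(0,\infty)$ is \emph{stable}: $\phi$ is non-decreasing and $u(t)/t$ is non-increasing. Equivalently, $\log u$ is a $1$-Lipschitz function of $\log t$. Moreover $\inf\phi<1$.
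\item[(H3)] For each $i$, either $|m|^2u^\infty\le K$ or $|m|^2\le K\tau_i$.
\item[(H4)] One of the following holds.
\begin{itemize}
\item[(a)] With $H=\{i:\tau_iu^\infty>K\}$, each $\Sigma_i$ has at least $\min(1,\phi^\infty)|H|+n/K$ eigenvalues that are at least $1/K$.
\item[(b)] $\Sigma_i\succeq I/K$ for all $i$, $p\ge n/K$, $\phi^\infty\le1-1/K$ and $u^\infty<\infty$.
\end{itemize}
\end{itemize}

For $q>0$, let $\eta(q)$ be the unique solution $\Delta$ of $\Delta/q+\phi(\Delta)=1$. Since $q=\Delta/(1-\phi(\Delta))$, the function $\eta$ is increasing and stable, and $u\circ\eta$ is stable. Given $U_1,\dots,U_n>0$ and $z\in\mathbb C\setminus(-\infty,0]$, the system
\begin{equation}\label{eq:Qt}
\tilde Q_z=\Big(zI+\frac1n\sum_{i=1}^n\frac{U_iS_i}{1+U_i\Lambda_i(z)}\Big)^{-1},\qquad\Lambda_i(z)=\frac1n\tr S_i\tilde Q_z
\end{equation}
has exactly one solution for which all the $(1+U_i\Lambda_i(z))^{-1}$ lie in the convex cone generated by $1$ and $z$ \cite[Section 1.1]{Lou}. We choose the weights so that
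\begin{equation}\label{eq:U}
U_i=u(\tilde\Delta_i),\qquad\tilde\Delta_i=\eta(\Lambda_i(\gamma)).
\end{equation}
The roughness of $u$ at the points $\tilde\Delta_i$ is measured by
\[
\beta=\frac1n\sum_{i=1}^n\beta_i,\qquad\beta_i=\min_{|s|\le1}\sup_{t\in\mathbb R}\frac{|h_i(t)-st|}{(1+nt^2)^2},\qquad h_i(t)=\log\frac{u(\tilde\Delta_ie^t)}{u(\tilde\Delta_i)} .
\]
Finally, let $Q_z=(\hat C+zI)^{-1}$ and $\mathcal Z_K=\{z:1/K\le|z|\le K,\ |\arg z|\le\pi-1/K\}$.

\begin{theorem}\label{th:main}
Assume (H1)--(H4) and $1/K\le\gamma\le K$. Then \eqref{eq:U} has a unique solution, and \eqref{eq:C} has a unique solution with probability at least $1-Ce^{-cn}$. For every $z\in\mathcal Z_K$, every deterministic matrix $A$ and every $0<\ep\le1$,
\begin{equation}\label{eq:main}
\Pb\Big(\big|\tr A(Q_z-\tilde Q_z)\big|>\ep\|A\|_F+C\beta\|A\|_*\Big)\le Ce^{-cn\ep^2}.
\end{equation}
\end{theorem}

\begin{remark}[The rate]
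Taking $s=0$ shows that $\beta\le n^{-1/2}$. If $t\mapsto\log u(e^t)$ has an $\alpha$-H\"older derivative, with a bounded constant, then $\beta\lesssim n^{-(1+\alpha)/2}$. For $\alpha=1$ the second term in \eqref{eq:main} is absorbed by the first, and when $p\asymp n$ we get
\[
\Pb\Big(\Big|\frac1p\tr Q_z-\frac1p\tr\tilde Q_z\Big|>\frac tn\Big)\le Ce^{-ct^2},\qquad0<t\le\sqrt n .
\]
This order is optimal already for $u\equiv1$ and Gaussian data \cite{BS}. For Huber's weight $u(t)=\min(1,b/t)$ we have $\beta_i\le\min(n^{-1/2},n^{-2}\delta_i^{-3})$, where $\delta_i=|\log(\tilde\Delta_i/b)|$. Hence $\beta\lesssim1/n$ as soon as $\#\{i:\delta_i\le\delta\}\lesssim n\delta$ for all $\delta\ge n^{-1/2}$.
\end{remark}

\begin{remark}[The hypotheses]
The assumptions of \cite{LC}, which include $\tr\E z_iz_i^T\gtrsim n$, imply (H1)--(H3), and they imply (H4a) by Markov's inequality. For bounded $u$, (H4a) also admits i.i.d.\ scales of any fixed law. It admits the regularized Tyler weight $u(t)=b/t$, $b<1$, when $\Sigma_i\succeq I/K$ and $bn\le p-n/K$. Condition (H4b) does not involve $\tau$. When most scales are huge, $\tilde Q_z$ can be small, and \eqref{eq:main} is a bound on the absolute error.

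For $m=0$, equations \eqref{eq:Qt}--\eqref{eq:U} are those of \cite{LC}. The formula printed in their Theorem 2.1 carries an extra factor $1/p$ and omits $m$. We keep $m$ in $S_i$, as is needed for a test matrix such as $A=mm^T$.
\end{remark}

\begin{theorem}[Tyler's estimator]\label{th:tyler}
Let $\gamma=0$ and $u(t)=p/(nt)$. Assume (H1), $\Sigma_i\succeq I/K$, $n/K\le p\le(1-1/K)n$ and $|m|^2\le K\min_i\tau_i$. The equation $\tilde Q_0^{-1}=\frac pn\sum_iS_i/\tr(S_i\tilde Q_0)$ has a unique positive definite solution of trace $p$, which defines $U$ through \eqref{eq:U}. With probability at least $1-Ce^{-cn}$, \eqref{eq:C} has a unique solution with $\tr\hat C^{-1}=p$. It satisfies \eqref{eq:main} with $\beta=0$ for $z\in\mathcal Z_K\cup\{0\}$, and
\[
\Pb\big(\max_i|\log(u(\hat\Delta_i)/U_i)|>\ep\big)\le Cne^{-cn\ep^2},\qquad0<\ep\le1 .
\]
\end{theorem}

One would like \eqref{eq:main} to hold without $\beta$ and without (H4). Neither is possible, even for bounded $u$ with $\phi^\infty<1$.

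\begin{proposition}\label{pro:opt}
(i) Let $0\le\alpha<1$. There are a stable $u$, with $t\mapsto\log u(e^t)$ of class $C^{1,\alpha}$ if $\alpha>0$, and two data models satisfying (H1)--(H4) with $\tau_i=1$, $m=0$ and $S_i=I$, such that the following holds. The two variables $\frac1p\tr Q_1$ concentrate at scale $1/n$ around values that differ by at least $cn^{-(1+\alpha)/2}$.

(ii) If $n/K$ is replaced by $-1$ in (H4a), an entry of $Q_1$ can have fluctuations of order one, even for Gaussian data with $\tr\Sigma_i\asymp n$.
\end{proposition}

\section{Preliminaries for the study of the resolvent}\label{sec:prelim}

We assume throughout that $n$ is large, since the probability bounds are trivial otherwise. An event is \emph{overwhelming} if its probability is at least $1-Ce^{-cn}$.

\subsection{A normalized model}

In this section $y_1,\dots,y_n$ are independent, $\E|y_i|^2=1$, $p\lesssim n$, and $\sqrt n\,Y=\sqrt n(y_1,\dots,y_n)$ satisfies the concentration inequality of (H1) with a bounded constant. We are given $0\le\gamma\lesssim1$ and deterministic weights $\tilde w_i>0$, which may be very small or very large. Set
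\[
\kappa_i=\min(1,\tilde w_i),\quad d_i=\kappa_i/\tilde w_i\le1,\quad\xi_i=\sqrt{\kappa_i}\,y_i,\quad\Xi=(\xi_1,\dots,\xi_n),\quad T_i=\E\xi_i\xi_i^T .
\]
System \eqref{eq:Qt} becomes
\begin{equation}\label{eq:rt}
\tilde Q_z=\Big(zI+\sum_j\tilde r_jT_j\Big)^{-1},\qquad1/\tilde r_i=d_i+\tr T_i\tilde Q_z .
\end{equation}
If $\gamma=0$, a positive solution at $z=0$ is part of the data. Define
\[
\tilde q_i=\frac{\tr T_i\tilde Q_\gamma}{\kappa_i},\qquad\tilde\ell_i=\frac{\tilde w_i\tilde q_i}{1+\tilde w_i\tilde q_i},\qquad\pi_i=\tilde\ell_i(1-\tilde\ell_i),\qquad|b|_\pi^2=\sum_i\pi_ib_i^2 .
\]
We assume that
\begin{equation}\label{eq:norm}
\tilde Q_\gamma\asymp I,\qquad\|T_i\|\lesssim(\kappa_i+\gamma)/n .
\end{equation}
Then $\tilde q_i\asymp1$, $\tilde\ell_i\asymp\kappa_i$, $1-\tilde\ell_i\asymp d_i$ and $\pi_i\asymp\kappa_id_i$. We also assume that one of two regimes holds.
\begin{itemize}
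\item[(R)] $\gamma\asymp1$, and there is a set $H$ such that $\tilde w_i\lesssim1$ for $i\notin H$, while for $i\in H$ the matrix $\Cov(y_i)$ has at least $|H|+cn$ eigenvalues above $c/n$.
\item[(S)] $\gamma\le\gamma_0$, $p\gtrsim n$, $\tilde\ell_i\le1-c$, and every $\Cov(y_i)$ has a bounded condition number. In particular $d_i\asymp1$.
\end{itemize}
The constants $\gamma_0$ and $\ep_0\gg\ep_1\gg\ep_2$ are taken small enough in what follows. The spectral parameter $z$ is either $\gamma$, or satisfies $|\arg z|\le\pi-c$ and $|z|\lesssim1$, with $|z|\gtrsim1$ in regime (R).

We perturb the weights into $w_i=\tilde w_ie^{\theta_i}$. With $D=\diag(d_ie^{-\theta_i})$, let
\[
\G_z(\theta)=\begin{pmatrix}zI&\Xi\\\Xi^T&-D\end{pmatrix}^{-1}=\begin{pmatrix}Q&V\\V^T&-R\end{pmatrix},\qquad Q=\Big(zI+\sum_iw_iy_iy_i^T\Big)^{-1},\quad V=Q\Xi D^{-1}.
\]
A superscript $(\mathcal I)$ means that the observations in $\mathcal I$ are removed and the inverse is padded with zeros. Let $V_j$ be the $j$th column of $V$, and $e_i$ the $i$th basis vector of the second block. Schur's formulas give, for $j\ne i$,
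\begin{equation}\label{eq:schur}
\begin{gathered}
1/R_{ii}=D_i+\xi_i^TQ^{(i)}\xi_i,\qquad V_i=R_{ii}Q^{(i)}\xi_i,\\
R_{ij}=-R_{ii}\,\xi_i^TV^{(i)}_j,\qquad\G^{(i)}-\G=\G e_ie_i^T\G/R_{ii}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:good}
On an overwhelming event $\Omega$, the quantities $\|Y-\E Y\|$, $\|\Xi\|$, $|y_i|$ and $\|\G_z^{(\mathcal I)}(\theta)\|$ are $O(1)$, for all $|\mathcal I|\le2$ and $|\theta|_\infty\le\ep_0$. In regime (S) there is a set $J=\{j:\kappa_j\ge\delta_0\}$, with $\delta_0\asymp1$, such that $|J|\ge p+cn$, $\Cov(y_j)\asymp I/n$ for $j\in J$, and $\sum_{j\in J\setminus\mathcal I}y_jy_j^T\succeq cI$ on $\Omega$.
\end{lemma}

\begin{proof}
Concentration of $v^T(Y-\E Y)v'$ and a union bound over nets of the two unit spheres give $\|Y-\E Y\|\lesssim1$. Also $|\E y_i|\le1$ and $\|\E\Xi\|_F^2\le\sum\|T_i\|\lesssim1$. To bound $\G$, first take $z=\gamma$ and $\theta=0$.

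In regime (R), $R=(D+\Xi^T\Xi/\gamma)^{-1}$ and $V=\Xi R/\gamma$. Let $H'=\{i\in H:\tilde w_i>1\}$. Off $H'$ we have $d_i\gtrsim1$. Lemma~\ref{lem:sv}(i) gives $|\Xi v|\ge c|v_{H'}|-C|v_{H'^c}|$. Hence $R^{-1}\succeq cI$, and the same holds for its principal submatrices.

In regime (S), \eqref{eq:rt} gives $\sum\tilde\ell_j=p-\gamma\tr\tilde Q_\gamma$. So $(1-c)|J|+C\delta_0n\ge p-C\gamma_0n$, and $|J|\ge p+cn$ for small $\delta_0$ and $\gamma_0$. For $j\in J$ we have $|\E y_j|^2\lesssim1/n$, whence $\Cov(y_j)\asymp I/n$. Lemma~\ref{lem:sv}(ii) and a union bound give the last claim. It bounds $Q^{(\mathcal I)}$, and then the other blocks, because $D\asymp I$.

Changing $\theta$ perturbs $\G^{-1}$ by $O(\ep_0)$. For general $z$, the block $Q$ is bounded because $|z+t|\gtrsim|z|+t$ for $t\ge0$. Finally, with $E$ the projection on the first block,
$\G_z=\G_\gamma-(z-\gamma)\G_\gamma E\G_\gamma+(z-\gamma)^2\G_\gamma E\G_zE\G_\gamma$.
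\end{proof}

On $\Omega$, for $\G$ and its first minors, we therefore have $|R_{ii}|\asymp1$ and $|V_i|\lesssim\sqrt{\kappa_i}$. It follows that
\begin{equation}\label{eq:VbV}
\|\diag(d_ib_i)V^T\|_F\lesssim|b|_\pi .
\end{equation}
By the resolvent identity, all the $\G^{(\mathcal I)}$ are $O(1)$-Lipschitz functions of $Y\in\Omega$ for the Frobenius norm.

\subsection{Concentration and the resolvent with fixed weights}

We denote by $\bE$ and $\|\cdot\|_{L^r}$ the expectation and the moments conditionally on $\Omega$. We shall shrink $\Omega$ finitely many times. Every proof applies to the smaller event as well.

\begin{lemma}\label{lem:conc}
(i) If $f$ is an $L$-Lipschitz function of $Y\in\Omega$, then $\Pb(|f-\bE f|>t\mid\Omega)\le Ce^{-cnt^2/L^2}$.

(ii) Let $M$ be a function of the columns other than $y_i$. If $\|M\|_F\le L$ on $\Omega$, then
\[
\|\xi_i^TM\xi_i-\tr T_iM\|_{L^r}\lesssim L/n,\qquad|\bE[\xi_i^TM\xi_i-\tr T_iM]|\lesssim\kappa_iLe^{-cn}.
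\]
If $\|M\|_*\le L$ on $\Omega$, then $\|\xi_i^TM\xi_i\|_{L^r}\lesssim L/n$.
\end{lemma}

\begin{proof}
For (i), extend the real and imaginary parts of $f$ to Lipschitz functions on the whole space. For (ii), replace $M$ by $0$ wherever its bound fails, which keeps it independent of $y_i$. Adamczak's inequality \cite[Theorem 2.3]{Ada} states that a centered vector $v$ with the concentration property of (H1) satisfies
\[
\Pb(|v^TMv-\E v^TMv|>t)\le2\exp\big(-c\min(t^2/\|M\|_F^2,\,t/\|M\|)\big).
\]
Apply it to $v=\sqrt n(\xi_i-\E\xi_i)$. The linear term is $O(L/n)$ in $L^r$ because $|\E\xi_i|\lesssim n^{-1/2}$. The bound on the mean follows from Cauchy--Schwarz on $\Omega^c$, and the last bound from $\|T_i\|\lesssim1/n$.
\end{proof}

\begin{proposition}\label{pro:lin}
At $\theta=0$ we have $\|\bE Q-\tilde Q_z\|_F\lesssim n^{-1/2}$.
\end{proposition}

\begin{proof}
Let $\vartheta=\arg z$ (taken to be $0$ if $z=0$) and $\zeta=e^{-\mathrm i\vartheta/2}$. On the cone generated by $1$ and $z$ we have $\re(\zeta r)\asymp|r|$. This cone contains $R_{ii}$, hence also $\bar r_i=\bE R_{ii}$, and so $|\bar r_i|\asymp1$. Put $\bar Q=(zI+\sum\bar r_jT_j)^{-1}$. Then $\re(\zeta\bar Q^{-1})\succeq cI$, thanks to $z$ in regime (R) and to the indices of $J$ in regime (S). Thus $\bar Q$ and its inverse are bounded.

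Let $\|A\|_F=1$, $A'=\bar QA$ and $\chi_i=\xi_i^TA'Q^{(i)}\xi_i$. By \eqref{eq:schur},
\[
\tr A(Q-\bar Q)=\sum_i\Big(\bar r_i\tr T_iA'(Q-Q^{(i)})+\bar r_i(\tr T_iA'Q^{(i)}-\chi_i)+(\bar r_i-R_{ii})\chi_i\Big).
\]
We use Lemma~\ref{lem:conc} on each term. Since $Q^{(i)}-Q=R_{ii}Q^{(i)}\xi_i\xi_i^TQ^{(i)}$, the first has mean $O(\|T_iA'\|_*/n)=O(n^{-3/2})$. The second has an exponentially small mean. The mean of the third is a covariance, and the standard deviations of $R_{ii}$ and $\chi_i$ are $O(n^{-1/2})$ and $O(1/n)$. Hence $\|\bE Q-\bar Q\|_F\lesssim n^{-1/2}$.

Next, $1/\bar r_i=\bE[1/R_{ii}]+O(1/n)$ and $\|T_i\|_F\lesssim n^{-1/2}$. So \eqref{eq:schur} gives $1/\bar r_i=d_i+\tr T_i\bar Q+O(1/n)$. Subtracting \eqref{eq:rt},
\begin{equation}\label{eq:diff}
\bar r_i-\tilde r_i=\bar r_i\tilde r_i\Big(\sum_j(\bar r_j-\tilde r_j)\tr T_i\bar QT_j\tilde Q_z+O(1/n)\Big).
\end{equation}
Set $\bar v_i=\re(\zeta\bar r_i)$ and $\bar t_{ij}=\|T_i^{1/2}\bar QT_j^{1/2}\|_F^2$, and define $\tilde v_i$, $\tilde t_{ij}$ likewise. Multiply the equation for $1/\bar r_i$ by $\bar\zeta$ and take real parts:
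\[
\frac{\bar v_i}{|\bar r_i|^2}=\sum_j\bar t_{ij}\bar v_j+\cos(\vartheta/2)\big(d_i+|z|\tr T_i\bar Q\bar Q^*\big)+O(1/n).
\]
The middle term is at least $c$. This is clear in regime (S); in regime (R), either $d_i=1$ or $\tr T_i=1$. Hence $\sum_j\bar t_{ij}\bar v_j\le(1-c)\bar v_i/|\bar r_i|^2$. The exact identity for $\tilde r$ gives $\sum_j\tilde t_{ij}\tilde v_j\le\tilde v_i/|\tilde r_i|^2$.

Let $\mu=\max_i|\bar r_i-\tilde r_i|/\sqrt{\bar v_i\tilde v_i}$. Since $|\tr T_i\bar QT_j\tilde Q_z|^2\le\bar t_{ij}\tilde t_{ij}$, Cauchy--Schwarz in \eqref{eq:diff} yields $\mu\le\sqrt{1-c}\,\mu+C|\tilde r|_\infty^{1/2}/n$. Thus $|\bar r-\tilde r|_\infty\lesssim|\tilde r|_\infty/n$. This forces $|\tilde r|_\infty\lesssim1$, and then $\|\bar Q-\tilde Q_z\|\lesssim1/n$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $\theta=0$ and let $A$, $b$ be deterministic. The standard deviation of $V_j^TAV_j$ is $O(\|A\|_F/n)$, and that of $\sum_{i\ne j}d_ib_iR_{ij}^2$ is $O(|b|_\pi/n)$. Moreover $\bE|V_j^TAV_j|\lesssim\|A\|_*/n$.
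\end{lemma}

\begin{proof}
By \eqref{eq:schur}, both variables have the form $R_{jj}^2\xi_j^TM\xi_j$, with $M=Q^{(j)}AQ^{(j)}$ or $M=V^{(j)}\diag(d_ib_i)V^{(j)T}$. Let $L=\|A\|_F$ or $L=|b|_\pi$ respectively. By \eqref{eq:VbV}, $\|M\|_F\lesssim L$, and $M$ is an $O(L)$-Lipschitz function of $Y$ with values in the nuclear norm. By Lemma~\ref{lem:conc}, $\xi_j^TM\xi_j$ has size $O(L/\sqrt n)$ and fluctuations $O(L/n)$ in $L^4$, while $R_{jj}^2$ is bounded with fluctuations $O(n^{-1/2})$. The last claim is Lemma~\ref{lem:conc}(ii).
\end{proof}

\subsection{The leave-one-out map and its contracting properties}

Take $z=\gamma$ and define
\[
q_i(\theta)=y_i^TQ^{(i)}y_i,\qquad F_i(\theta)=\log\frac{q_i(\theta)}{\tilde q_i},\qquad k_i=V^{(i)T}y_i\in\mathbb R^n .
\]
The Jacobian of $F$ is $-P(\theta)$, where
\begin{equation}\label{eq:P}
P_{ij}=\frac{D_jk_{ij}^2}{q_i}\ge0,\qquad\sum_jP_{ij}=1-\gamma\frac{|Q^{(i)}y_i|^2}{q_i}\le1-\frac{\gamma q_i}{|y_i|^2}.
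\end{equation}
With $\ell_i=w_iq_i/(1+w_iq_i)$ and $\pi_i^\circ=\ell_i(1-\ell_i)$, formulas \eqref{eq:schur} give
\begin{equation}\label{eq:rev}
\pi_i^\circ P_{ij}=D_iD_jR_{ij}^2\quad(i\ne j),\qquad\sum_i\ell_i=p-\gamma\tr Q .
\end{equation}
So $P$ is reversible for $\pi^\circ$, and $|\log(\pi_i^\circ/\pi_i)|\le|\theta_i+F_i(\theta)|$.

\begin{lemma}\label{lem:F}
After shrinking $\Omega$, we have $|F(0)|_\infty\le\ep_2$ and $|\tr Q(0)-\tr\tilde Q_\gamma|\le\ep_2n$ on $\Omega$, and the following hold.
\begin{enumerate}
\item[(i)] $\Pb(|F_i(0)|>t\mid\Omega)\le Ce^{-cnt^2}$ and $|\bE F(0)|_\pi\lesssim n^{-1/2}$.
\item[(ii)] At $\theta=0$, $\|k_{ij}\|_{L^r}\lesssim n^{-1/2}$, $\|P_{ij}\|_{L^r}\lesssim d_j/n$ and $\|\max_i|k_i|_4\|_{L^r}\lesssim n^{-1/4}$.
\item[(iii)] For $|\theta|_\infty\le\ep_0$, $F(\theta)$ is an $O(1)$-Lipschitz function of $Y\in\Omega$ with values in $|\cdot|_\pi$.
\item[(iv)] For $|\theta|_\infty\le\ep_0$, $F(\theta)=F(0)-P(0)\theta+f$ with $|f|_\infty\lesssim|\theta|_\infty^2$ and $|f|_\pi\lesssim|\theta|_4^2$.
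\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B=\bE Q-\tilde Q_\gamma$. Lemma~\ref{lem:conc}(ii) and \eqref{eq:schur} give $\bE q_i-\tilde q_i=\tr(T_iB)/\kappa_i+O(1/n)$. By Proposition~\ref{pro:lin} this is $O(n^{-1/2})$, because $\tr T_i=\kappa_i$. As $q_i$ and $\tr Q/\sqrt n$ are $O(1)$-Lipschitz, we may shrink $\Omega$ as announced, and we get the tail bound. Then $\bE F_i(0)=\tr(T_iB)/(\kappa_i\tilde q_i)+O(1/n)$, and
\[
\sum_i\frac{(\tr T_iB)^2}{\kappa_i}\le\sum_i\tr T_iB^2\lesssim\|B\|_F^2\lesssim\frac1n .
\]

(ii) We have $k_{ij}=R^{(i)}_{jj}\xi_j^TQ^{(i,j)}y_i$, so Lemma~\ref{lem:conc}(ii) gives the first two bounds. Each $|k_i|_4$ is $O(1)$-Lipschitz with mean $O(n^{-1/4})$, which gives the third.

(iii) Let primes refer to a second point $Y'\in\Omega$. By \eqref{eq:schur} and the resolvent identity,
\[
\kappa_i|q_i-q_i'|\lesssim|R_{ii}-R'_{ii}|\le|V_i|\,|(\Xi-\Xi')R'e_i|+|V_i'|\,|(\Xi-\Xi')Re_i| .
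\]
Use $|V_i|,|V_i'|\lesssim\sqrt{\kappa_i}$ to obtain $\sum_i\kappa_i|q_i-q_i'|^2\lesssim\|\Xi-\Xi'\|_F^2$.

(iv) Along $t\mapsto t\theta$,
\[
q_i'=-\sum_jD_j\theta_jk_{ij}^2,\qquad q_i''=\sum_jD_j\theta_j^2k_{ij}^2-2\sum_{j,l}D_j\theta_jk_{ij}R^{(i)}_{jl}D_l\theta_lk_{il}.
\]
Hence $|F_i''|\lesssim\sum_jP_{ij}(t\theta)\theta_j^2$. The matrix $P(t\theta)$ is bounded for $|\cdot|_\infty$, and for $|\cdot|_\pi$ by reversibility.
\end{proof}

In regime (S) the matrix $P$ is almost stochastic, so the constant vector $\un$ must be treated separately. Let $\langle b\rangle=\sum\pi_ib_i/\sum\pi_i$. Put $\Pi b=b-\langle b\rangle\un$ in regime (S), and $\Pi=I$ in regime (R).

\begin{lemma}\label{lem:contr}
After shrinking $\Omega$, there is a norm $N(b)=|b|_\infty+Ln^{-1/2}|b|_\pi$, with $L\lesssim1$, such that on $\Omega$, for $|\theta|_\infty\le\ep_0$,
\begin{equation}\label{eq:contr}
|\Pi Pb|_\pi\le(1-c)|b|_\pi,\qquad N(\Pi Pb)\le(1-c)N(b).
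\end{equation}
In regime (S) we also have
\begin{equation}\label{eq:smooth}
|Pb|_\infty\le\tfrac1{20}|b|_\infty+Cn^{-1/2}|b|_\pi .
\end{equation}
\end{lemma}

\begin{proof}
In regime (R) the row sums are at most $1-c$. By reversibility this also bounds the norm of $P$ in $\ell^2(\pi^\circ)$. Since $\pi^\circ/\pi=1+O(\ep_0)$, we may take $L=0$.

Consider regime (S). There $P_{ij}\asymp k_{ij}^2$, and $|k_i(\theta)-k_i(0)|\lesssim\ep_0$.

\emph{Spectral gap.} Let $i\ne l$ belong to $J$, take $\theta=0$, and put $f^2=\sum_j\min(k_{ij}^2,k_{lj}^2)$. By \eqref{eq:schur}, $k_i$ differs from $V^{(i,l)T}y_i$ by $O(|k_{il}|)$, which is $O(n^{-1/2})$ in $L^2$. The same holds for $k_l$. Given the other columns, $y_i^TV_j^{(i,l)}$ and $y_l^TV_j^{(i,l)}$ are independent. Their second moments are $\gtrsim|V_j^{(i,l)}|^2/n$ and their fourth moments are $\lesssim|V_j^{(i,l)}|^4/n^2$. By the Paley--Zygmund inequality, the minimum of their squares has mean $\gtrsim|V^{(i,l)}_j|^2/n$. On $\Omega$ we have $|V_j^{(i,l)}|\gtrsim|\xi_j|$ for $j\ne i,l$, and $\sum_j\E|\xi_j|^2\gtrsim n$. So $\bE f^2\gtrsim1$. As $f$ is bounded and $O(1)$-Lipschitz, we may shrink $\Omega$ so that $f\gtrsim1$ for all pairs. Therefore
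\begin{equation}\label{eq:doeblin}
\sum_j\min(P_{ij},P_{lj})\ge c\qquad(i,l\in J,\ |\theta|_\infty\le\ep_0).
\end{equation}
Moreover $\sum_{j\in J}P_{ij}\gtrsim|Q^{(i)}y_i|^2/q_i\gtrsim1$ for every $i$, by Lemma~\ref{lem:good}. Add to $P$ the diagonal matrix, of size $O(\gamma)$, that makes it stochastic. Any two rows of the square of the resulting matrix overlap by at least $c$. Its eigenvalues on non-constant vectors thus have modulus at most $1-c$. It is reversible for $\pi^\circ$, so the first bound in \eqref{eq:contr} follows for small $\ep_0$ and $\gamma_0$.

\emph{Smoothing.} Fix $B\ge1$ and let $k'_{ij}=(|k_{ij}|-B/\sqrt n)_+$. At $\theta=0$, the variable $|k_i'|$ is $O(1)$-Lipschitz and $\bE|k_i'|^2\le nB^{-2}\sum_j\bE k_{ij}^4\lesssim B^{-2}$. After shrinking $\Omega$, we get $|k_i'|\lesssim1/B+\ep_0$ for all $i$ and $\theta$. By \eqref{eq:norm}, the columns of $\Xi$ with $\kappa_j<\delta$ form a matrix of squared norm $O(\delta+\gamma)$. They therefore contribute $O(\delta+\gamma)$ to $|k_i|^2$. Hence
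\[
|Pb|_\infty\lesssim(B^{-2}+\ep_0^2+\delta+\gamma)|b|_\infty+B^2(\delta n)^{-1/2}|b|_\pi .
\]
This gives \eqref{eq:smooth}. Since $|\Pi b|_\infty\le2|b|_\infty$, the second bound in \eqref{eq:contr} follows for $L$ large.
\end{proof}

\section{Estimation of the robust scatter matrix}

\subsection{Setting and definition of the deterministic weights}

By (H1), $\|\Sigma_i\|\lesssim1$, so $S_i\preceq C\tau_iI+2mm^T$. By (H4), $\tr S_i\gtrsim n\tau_i$.

\begin{proposition}\label{pro:det}
Equation \eqref{eq:U} has a unique solution. With $\rho=\|\tilde Q_\gamma^{-1}\|$, we have $\tilde Q_\gamma\asymp I/\rho$. Under (H4a), $\rho\asymp1$.
\end{proposition}

\begin{proof}
The equation reads $M=\gamma I+\Psi(M)$ for $M=\tilde Q_\gamma^{-1}$, where
\[
\Psi(M)=\frac1n\sum_i\omega(\Lambda_i)S_i,\qquad\Lambda_i=\frac1n\tr S_iM^{-1},\qquad\omega(q)=\frac1{q+1/u(\eta(q))}=\frac{\phi(\eta(q))}q .
\]
The function $\omega$ is stable. If two solutions satisfy $e^{-t}M\preceq M'\preceq e^tM$ with $t>0$, then their images under $\Psi$ do too. Adding $\gamma I$ makes both inequalities strict, so there is no minimal $t>0$. This proves uniqueness.

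Under (H4b), $\Psi$ is bounded and Brouwer's theorem gives a solution. By (H3), $|m|^2\omega(\Lambda_i)\lesssim1+\tau_i\omega(\Lambda_i)$. Hence $M\asymp(1+\frac1n\sum\tau_i\omega(\Lambda_i))I$.

Under (H4a), suppose that $M=\gamma I+t\Psi(M)$ with $0<t\le1$. By (H3), $u^\infty\|S_i\|\lesssim1$ for $i\notin H$, and $\|S_i\|\lesssim\tau_i$ for $i\in H$. Thus $M\preceq CI+M_H$, where $M_H$ is the part of $t\Psi(M)$ indexed by $H$. The matrix $B=M_H(CI+M_H)^{-1}$ satisfies $0\preceq B\preceq I$, $M^{-1}\succeq(I-B)/C$ and
\[
\tr B\le\tr M_HM^{-1}\le\sum_{i\in H}\phi(\eta(\Lambda_i))\le\min(1,\phi^\infty)|H| .
\]
By (H4a), $\tr\Sigma_i(I-B)\ge n/K^2$. So $\Lambda_i\gtrsim\tau_i$ and $\omega(\Lambda_i)\lesssim1/\tau_i$, and therefore $\|\Psi(M)\|\le C'$. By Brouwer's theorem, the map $M\mapsto\gamma I+\min(1,2C'/\|\Psi(M)\|)\Psi(M)$ has a fixed point. The bound just proved shows that it solves the equation, with $M\asymp I$.
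\end{proof}

We now pass to the model of Section~\ref{sec:prelim}. Set
\[
y_i=x_i/\sqrt{\tr S_i},\qquad\tilde w_i=U_i\tr S_i/(n\rho),
\]
and divide $\gamma$ and $z$ by $\rho$. Both resolvents are multiplied by $\rho$, and $\tilde\ell_i=\phi(\tilde\Delta_i)$. Since $\kappa_i/\tr S_i\lesssim\min(\kappa_i/\tau_i,u^\infty/\rho)/n$, hypothesis (H3) gives \eqref{eq:norm}.

Under (H4a) we are in regime (R). Indeed, if $\phi^\infty\ge1-1/(2K)$, the set $H$ of (H4a) is suitable. Otherwise all the $\tilde w_i$ are bounded and we take $H=\emptyset$. Under (H4b) the $\tilde w_i$ are bounded, and we are in regime (R) or (S) according to the size of $\gamma/\rho$. From now on all quantities are normalized.

Let $g_i(a)=\log\big(u(\eta(\Lambda_ie^a))/U_i\big)$, where $\Lambda_i$ is the value of $\Lambda_i(\gamma)$ in \eqref{eq:U}, and let $g$ act entrywise. Each $g_i$ is $1$-Lipschitz and vanishes at $0$. By the Sherman--Morrison formula, the weights $U_ie^{\theta_i}$ solve \eqref{eq:C} if and only if
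\begin{equation}\label{eq:fp}
\theta=g(a),\qquad a=F(g(a)).
\end{equation}
For $\gamma>0$, on $\Omega$, this equation has at most one solution, because the row sums in \eqref{eq:P} are less than $1$ for every $\theta$. We first study the projected equation $a=\Pi F(g(a))$, which coincides with \eqref{eq:fp} in regime (R).

\subsection{Concentration of the weights}

\begin{lemma}\label{lem:weights}
On $\Omega$, for $|s|\le\ep_1$, the equation $a=s\un+\Pi F(g(a))$ has a unique solution $a^s$ with $N(a^s)\le\ep_0$. It is continuous in $s$, and $|a^s|_\infty\lesssim|s|+|F(0)|_\infty$. For $a=a^0$ and $\theta=g(a)$, the vectors $\theta$ and $F(\theta)$ are $O(1)$-Lipschitz functions of $Y\in\Omega$ with values in $|\cdot|_\pi$, and $\|a_i\|_{L^r}\lesssim n^{-1/2}$.
\end{lemma}

\begin{proof}
The map $g$ is $1$-Lipschitz for $N$ and for $|\cdot|_\pi$. By \eqref{eq:contr}, $\Pi F\circ g$ is a contraction for both norms on the ball $N\le\ep_0$. Banach's theorem gives the first claims, and Lemma~\ref{lem:F}(iii) gives the Lipschitz dependence on $Y$.

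Write $\theta=\hat\sigma a$ with $\hat\sigma$ diagonal and $\|\hat\sigma\|\le1$. Let $P=P(0)$ and $a'=a-\Pi F(0)$. By Lemma~\ref{lem:F}(iv),
\[
a'=-\Pi P\hat\sigma a'-\Pi P\hat\sigma\Pi F(0)+O(|F(0)|_\infty^2).
\]
Using \eqref{eq:contr} and then Cauchy--Schwarz on each row of $P$,
\[
|a'|_\infty\lesssim\max_i|k_i|_4^2\;|\Pi F(0)|+|F(0)|_\infty^2 .
\]
By Lemma~\ref{lem:F}(i)--(ii), the right-hand side is $O(n^{-1/2})$ in $L^r$, and so is each entry of $\Pi F(0)$.
\end{proof}

The means of the $\theta_i$ are smaller than their fluctuations, up to the roughness of $u$.

\begin{lemma}\label{lem:mean}
We can write $\bar\theta:=\bE\theta=\theta^{(0)}+\theta^{(1)}+\theta^{(2)}$ with
\[
\frac1n\sum_jd_j|\theta_j^{(0)}|\lesssim\beta,\qquad|\theta^{(1)}|_\pi\lesssim n^{-1/2},\qquad|\theta^{(2)}|_\infty\lesssim\beta .
\]
In regime (S), $|\bE\langle F(\theta)\rangle|\lesssim1/n+\beta$.
\end{lemma}

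\begin{proof}
\emph{Linearization of $g$.} Let $t_i=\log(\eta(\Lambda_ie^{a_i})/\tilde\Delta_i)$. Then $|t_i|\le|a_i|$ and $\theta_i=h_i(t_i)$. The definition of $\eta$ reads
\begin{equation}\label{eq:t}
e^{-t_i}=(1-\tilde\ell_i)e^{-a_i}+\tilde\ell_ie^{\theta_i},
\end{equation}
so $t_i=(1-\tilde\ell_i)a_i-\tilde\ell_i\theta_i+O(d_ia_i^2)$. Let $s_i$ be the optimal slope in $\beta_i$. By Lemma~\ref{lem:weights}, $\bE|\theta_i-s_it_i|\lesssim\beta_i$. Since $1+s_i\tilde\ell_i\ge1-\tilde\ell_i\asymp d_i$, we obtain
\begin{equation}\label{eq:lin1}
\bar\theta_i=\sigma_i\bE a_i+\theta_i^{(0)}+O(1/n),\qquad\sigma_i=\frac{s_i(1-\tilde\ell_i)}{1+s_i\tilde\ell_i}\in[-1,1],\qquad d_i|\theta_i^{(0)}|\lesssim\beta_i .
\end{equation}

\emph{Averaging of $P$.} Let $P=P(0)$, $\bar P=\bE P$ and $\mathring\theta=\theta-\bar\theta$. We claim that $|\bE P\mathring\theta|_\pi\lesssim n^{-1/2}$. Fix a deterministic $b$. By \eqref{eq:rev}, $\pi_iP_{ij}=d_id_jR_{ij}^2+O(\pi_iP_{ij}|F_i(0)|)$ for $i\ne j$, where $R$ is taken at $\theta=0$. Therefore
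\[
\sum_{i,j}\pi_ib_i\bE[P_{ij}\mathring\theta_j]=\sum_jd_j\bE\Big[\mathring\theta_j\sum_{i\ne j}d_ib_iR_{ij}^2\Big]+O\Big(\frac1n\sum_i\pi_i|b_i|\Big),
\]
the error being bounded by H\"older's inequality and Lemmas~\ref{lem:F} and~\ref{lem:weights}. Each term of the main sum is a covariance, of size $O(n^{-1/2}\cdot|b|_\pi/n)$ by Lemma~\ref{lem:var}. The total is $O(|b|_\pi n^{-1/2})$, which proves the claim. Since $\bE|\theta|_4^2\lesssim n^{-1/2}$, Lemma~\ref{lem:F}(i) and (iv) now give
\begin{equation}\label{eq:lin2}
\bE F(\theta)=-\bar P\bar\theta+f,\qquad|f|_\pi\lesssim n^{-1/2}.
\end{equation}

\emph{Inversion.} Let $\sigma=\diag(\sigma_i)$. As $\bE a=\Pi\,\bE F(\theta)$, equations \eqref{eq:lin1} and \eqref{eq:lin2} yield
\[
(I+\sigma\Pi\bar P)(\bar\theta-\theta^{(0)})=f'-\sigma\Pi\bar P\theta^{(0)},\qquad|f'|_\pi\lesssim n^{-1/2}.
\]
We have $|\bar P\theta^{(0)}|_\infty\lesssim\beta$, because $\bar P_{ij}\lesssim d_j/n$. The matrix $\bar P$ inherits \eqref{eq:contr}, so $(I+\sigma\Pi\bar P)^{-1}$ is bounded for both $|\cdot|_\pi$ and $|\cdot|_\infty$. The two terms on the right give $\theta^{(1)}$ and $\theta^{(2)}$. The last claim follows from \eqref{eq:lin2}, since $\sum\pi_i\asymp n$ in regime (S).
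\end{proof}

\subsection{Concentration of the resolvent}

\begin{proposition}\label{pro:proj}
Let $\theta=g(a^0)$. Then $Q_z(\theta)$ satisfies \eqref{eq:main}. In regime (S), $\lambda=\langle F(\theta)\rangle$ satisfies $\Pb(|\lambda|>\ep/\sqrt n+C\beta)\le Ce^{-cn\ep^2}$ for $0<\ep\le1$.
\end{proposition}

\begin{proof}
The derivative of $Q_z$ in the direction $b$ is $-V\diag(D_jb_j)V^T$. By \eqref{eq:VbV}, its Frobenius norm is $O(|b|_\pi)$. With Lemma~\ref{lem:weights}, this shows that $\tr AQ_z(\theta)$ is an $O(\|A\|_F)$-Lipschitz function of $Y\in\Omega$. Likewise $\lambda$ is $O(n^{-1/2})$-Lipschitz, and its mean is bounded in Lemma~\ref{lem:mean}. By Lemma~\ref{lem:conc}(i), it only remains to estimate $\bE\tr AQ_z(\theta)$.

Let $\Theta=\diag(\theta)$. The second derivative of $t\mapsto Q_z(t\theta)$ is $VD\Theta^2V^T-2VD\Theta R\Theta DV^T$. Its Frobenius norm is $O(|\theta|_4^2)$, since
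\[
\sum_{i,j}\theta_i^2\theta_j^2|R_{ij}|^2\le\sum_i\theta_i^4\sum_j|R_{ij}|^2\lesssim|\theta|_4^4 .
\]
Hence, with $V$ taken at $\theta=0$,
\[
\tr AQ_z(\theta)=\tr AQ_z(0)-\sum_jd_j\theta_jV_j^TAV_j+O(\|A\|_F|\theta|_4^2).
\]
By Lemmas~\ref{lem:var} and~\ref{lem:weights}, the covariance of $\theta_j$ and $V_j^TAV_j$ is $O(n^{-3/2}\|A\|_F)$. With Proposition~\ref{pro:lin} we obtain
\begin{equation}\label{eq:bias}
\bE\tr A(Q_z(\theta)-\tilde Q_z)=-\sum_jd_j\bar\theta_j\,\bE[V_j^TAV_j]+O(\|A\|_F/\sqrt n).
\end{equation}
Insert the decomposition of Lemma~\ref{lem:mean}. The part $\theta^{(1)}$ contributes $O(\|A\|_F/\sqrt n)$ by \eqref{eq:VbV}. The other two contribute $O(\beta\|A\|_*)$ by Lemma~\ref{lem:var}.
\end{proof}

In regime (S) we must return from the projected equation to \eqref{eq:fp}. The contraction rate is only $1-c\gamma$ and $\gamma$ may be arbitrarily small, so we locate the solution by the trace identity instead.

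\begin{lemma}\label{lem:ivt}
In regime (S) with $\gamma>0$, equation \eqref{eq:fp} has a solution $a^*$ with $|a^*|_\infty\le\ep_0$ on $\Omega$.
\end{lemma}

\begin{proof}
We have $F(g(a^s))=a^s+\lambda(s)\un$ for a continuous function $\lambda(\cdot)$. It suffices to show that $\lambda(\ep_1)<0<\lambda(-\ep_1)$. The two inequalities are symmetric, so we take $s=\ep_1$ and suppose that $\lambda(s)\ge0$. Write $a=a^s$, $\theta=g(a)$, $[b]=\langle b^2\rangle^{1/2}$ and $\delta=\ep_1+\gamma_0+\ep_2/\ep_1$. Then $\langle a\rangle=s$, $|a|_\infty\lesssim s$, and $F(\theta)=F(0)-\hat P\theta$ with $\hat P=\int_0^1P(t\theta)dt$.

By \eqref{eq:P} and \eqref{eq:rev}, $\hat P\un=\un+O(\gamma)$ and $\langle\hat P\theta\rangle=\langle\theta\rangle+O(\delta s)$. Hence $s+\lambda(s)=-\langle\theta\rangle+O(\delta s)$, and so $\langle\theta\rangle\le-(1-C\delta)s$. Since $[\theta]\le[a]$, it follows that
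\[
[\Pi\theta]^2\le[\Pi a]^2+C\delta s^2 .
\]
On the other hand, $\Pi a=-\Pi\hat P\Pi\theta+O(\delta s)$ entrywise, so $[\Pi a]\le(1-c)[\Pi\theta]+C\delta s$ by \eqref{eq:contr}. Together these give $[\Pi\theta]\lesssim\sqrt\delta\,s$. Now apply \eqref{eq:smooth}, with $|\Pi\theta|_\infty\le2(s+|\Pi a|_\infty)$:
\[
|\Pi a|_\infty\le\tfrac15(s+|\Pi a|_\infty)+C\sqrt\delta\,s .
\]
For small $\delta$ we get $|\Pi a|_\infty<s$, so every $a_i$ is positive.

It follows that $\theta_i+F_i(\theta)=\theta_i+a_i+\lambda(s)\ge0$, that is, $\ell_i\ge\tilde\ell_i$ for all $i$. The trace identity \eqref{eq:rev} then forces $\tr Q(\theta)\le\tr\tilde Q_\gamma$. However, $\frac d{dt}\tr Q(t\un)=-\tr Q(Q^{-1}-\gamma I)Q\le-cn$. With \eqref{eq:VbV}, this gives
\[
\tr Q(\theta)\ge\tr Q(\langle\theta\rangle\un)-Cn[\Pi\theta]\ge\tr\tilde Q_\gamma+n(cs-\ep_2-C\sqrt\delta\,s)>\tr\tilde Q_\gamma ,
\]
a contradiction.
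\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In regime (R), $a^0$ solves \eqref{eq:fp} and $\rho\asymp1$, so the theorem is Proposition~\ref{pro:proj}.

In regime (S), we have $a^0=F(g(a^0))-\lambda\un$ and $a^*=F(g(a^*))$. The row sums of $P$ are at most $1-c\gamma$ for $|\theta|_\infty\le\ep_0$. Hence $|a^*-a^0|_\infty\lesssim|\lambda|/\gamma$, and the two normalized resolvents differ by $O(|\lambda|/\gamma)$ in spectral norm. Undoing the normalization multiplies them by $1/\rho\asymp\gamma$, which cancels this loss. By Proposition~\ref{pro:proj}, the additional error is at most $C|\lambda|\,\|A\|_*\lesssim\ep\|A\|_F+\beta\|A\|_*$, outside an event of probability $Ce^{-cn\ep^2}$. We conclude by rescaling $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tyler}]
Here $S_i\asymp\tau_iI$, so $\Psi(M)=\frac pn\sum S_i/\tr(S_iM^{-1})$ has a bounded condition number. Brouwer's theorem, applied to $p\Psi/\tr\Psi$, gives $\Psi(M)=\nu M$ for some $M$ and $\nu$. Since $\tr\Psi(M)M^{-1}=p$, we have $\nu=1$. If two fixed points satisfy $M'\preceq M$ and $M'\ne M$, then $M'=\Psi(M')\prec\Psi(M)=M$. By homogeneity, the fixed point is unique up to scale.

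We are in regime (S), with $\rho\asymp1$, $\tilde\ell_i=p/n$, $g(a)=-a$ and $\beta=0$, and we can take $J=\{1,\dots,n\}$. For $\theta=-a^0$ we get $w_iq_i=\tilde w_i\tilde q_ie^\lambda$ for all $i$. The identity $\sum\ell_i=p$ forces $\lambda=0$, so $a^0$ yields a solution $\hat C_0$ of \eqref{eq:C}. If $a$ is another solution of \eqref{eq:fp}, then $a-a^0=\hat P(a-a^0)$, where $\hat P$ is the average of $P$ along the segment between the two solutions. This matrix is stochastic, and its rows overlap by \eqref{eq:doeblin}. So $a-a^0$ is constant.

The normalized estimator is thus $\hat C=\nu\hat C_0$, with $\nu=\frac1p\tr\hat C_0^{-1}$. Proposition~\ref{pro:proj} at $z=0$ gives $|\nu-1|\lesssim\ep/\sqrt n$ outside an event of probability $Ce^{-cn\ep^2}$. Multiplying by $\nu$ then changes the resolvent by $O(\ep)$ in Frobenius norm, which proves \eqref{eq:main}. The bound on the weights follows from $|\theta|_\infty\lesssim|F(0)|_\infty$ and Lemma~\ref{lem:F}(i).
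\end{proof}

\section{Conclusion}

For smooth weight functions, the resolvent of the robust scatter matrix is as predictable as that of a sample covariance matrix. For rough ones, the loss is the term $\beta\|A\|_*$. Two questions are not settled here. Our hypotheses exclude invertible covariance matrices combined with $\phi^\infty\ge1$ and roughly $p$ or more huge scales, a situation in which the smallest singular values of a nearly square matrix can intervene. We also keep $z$ at a fixed distance from the spectrum, so we obtain no local law.

\appendix
\section{Smallest singular values}

\begin{lemma}\label{lem:sv}
In the setting of Section~\ref{sec:prelim}, let $H$ be a set of columns with $|\E y_i|\lesssim n^{-1/2}$, and let $Y_H$ be the corresponding submatrix. The following hold on an overwhelming event.
\begin{enumerate}
\item[(i)] If each $\Cov(y_i)$, $i\in H$, has at least $|H|+cn$ eigenvalues above $c/n$, then $Y_H^TY_H\succeq c'I$.
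\item[(ii)] If $\Cov(y_i)\succeq cI/n$ for $i\in H$, $p\gtrsim n$ and $|H|\ge p+cn$, then $Y_HY_H^T\succeq c'I$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:good}, $\|Y_H\|\lesssim1$ on an overwhelming event.

(i) Split $H$ into $O(1/\delta)$ blocks $B$ of size at most $\delta n$. Let $E_B$ be the projection on the orthogonal complement of the columns in $H\setminus B$, and condition on those columns. For a unit vector $v$, the variable $|E_BY_Bv|$ is $1$-Lipschitz and has second moment at least $c^2$. It therefore exceeds a constant with probability $1-Ce^{-c''n}$. For small $\delta$, a union bound over a net of cardinality $e^{C\delta n}$ makes this uniform in $v$. Then $|Y_Hv|\ge|E_BY_Bv_B|\gtrsim|v_B|$ for every block and every $v$.

(ii) Choose $H_1\subset H$ of size $p-\lceil\delta n\rceil$ and let $H_2=H\setminus H_1$. The orthogonal complement $\mathcal E$ of the columns in $H_1$ has dimension $\lceil\delta n\rceil$ by (i), and it is independent of $Y_{H_2}$. For small $\delta$, the same net argument gives $|Y_{H_2}^Tv|\gtrsim|v|$ on $\mathcal E$. By (i), $|Y_{H_1}^Tv|\gtrsim\operatorname{dist}(v,\mathcal E)$ for all $v$. These two bounds and $\|Y_{H_2}\|\lesssim1$ imply the claim.
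\end{proof}

\section{Proof of Proposition~\ref{pro:opt}}

(i) Take $p=n$, $\gamma=1$, $\tau_i=1$, $m=0$ and $\Delta_0=(3-\sqrt5)/2$. Choose $u$ stable and bounded, smooth away from $\Delta_0$, with $\phi^\infty<1$ and $\log u(\Delta_0e^t)=\frac12|t|^{1+\alpha}$ near $t=0$. When $S_i=I$, the solution of \eqref{eq:U} is $U_i=1$, $\tilde\Delta_i=\Delta_0$. For a constant $L\ge0$, let
\[
z_i=(1+L^2/3n)^{-1/2}(\sqrt n+L\zeta_i)\,o_i,
\]
with $\zeta_i$ uniform on $[-1,1]$ and $o_i$ uniform on the unit sphere, all independent. Then $S_i=I$. The $\zeta_i$ and $\sqrt n\,o_i$ satisfy logarithmic Sobolev inequalities with bounded constants, and these tensorize \cite{Led}. So (H1) holds with $K$ depending on $L$, and we are in regime (R). Below, $n$ is large with respect to $L$, and implicit constants do not depend on $L$ unless indicated.

Given all the other variables, $F_j(0)$ equals $2\log(1+L\zeta_j/\sqrt n)$ plus a constant. Hence $\bE|F_j(0)|\gtrsim L/\sqrt n$. Next, $F(0)=a+\hat P\theta$, where $\hat P=\int_0^1P(t\theta)dt$ has column sums at most $2$ by \eqref{eq:rev}. Also $|a_j|+|\theta_j|\lesssim|t_j|$ by \eqref{eq:t}. Therefore $\frac1n\sum\bE|t_j|\gtrsim L/\sqrt n$. Since $\theta_j=\frac12|t_j|^{1+\alpha}\ge0$, Jensen's inequality gives $\frac1n\sum\bar\theta_j\gtrsim(L/\sqrt n)^{1+\alpha}$.

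On $\Omega$ we have $d_j|V_j|^2\gtrsim|Q^{(j)}y_j|^2\ge q_j^2/|y_j|^2\gtrsim1$. Formula \eqref{eq:bias} with $A=I/p$ now yields
\[
\frac1p\bE\tr(Q_1-\tilde Q_1)\le-c(L/\sqrt n)^{1+\alpha}+O_L(1/n).
\]
For $L=0$ the left-hand side is $O(n^{-(1+\alpha)/2})$. In both models $\frac1p\tr Q_1$ concentrates at scale $1/n$, by the Lipschitz bound in the proof of Proposition~\ref{pro:proj}. It remains to fix $L$ large.

\medskip
(ii) Take $p=k+1$, $n=2k+2$, $\gamma=1$, $m=0$ and $u(t)=\min(1,1/(2t))$. Let $z_1,\dots,z_{n-1}$ be standard Gaussian in the span $\mathcal E$ of the first $k$ coordinates, with $\tau_i=T$. Let $z_n$ be standard Gaussian in $\mathbb R^p$, with last coordinate $G$ and $\tau_n=n$. Then $\phi^\infty|H|\le k+1$, and each $\Sigma_i$ has at least $k$ unit eigenvalues. Since $u$ is bounded, $\hat C$ exists by Brouwer's theorem, and it is unique by \eqref{eq:P}.

Fix $Z$ in general position, and let $Q_\infty$ be a limit point of $Q_1$ as $T\to\infty$. Suppose that $\mathcal E_0=\mathcal E\cap\ker Q_\infty$ differs from $\mathcal E$. Then $\mathcal E_0$ contains $j\le\dim\mathcal E_0$ of the vectors $z_1,\dots,z_{n-1}$. The contribution of the remaining ones to $\hat C$ converges to
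\[
M=\sum\frac{z_iz_i^T}{2z_i^TQ_\infty z_i}.
\]
The matrix $M^{1/2}Q_\infty M^{1/2}$ is at most $I$, has rank at most $k-j$, and has trace $(2k+1-j)/2$. This is impossible. So $Q_\infty$ vanishes on $\mathcal E$.

Let $\chi$ be the last diagonal entry of $Q_\infty$. The last diagonal entry of $(\hat C+I)Q_1=I$ gives, in the limit, $\chi+\min(G^2\chi,\frac12)=1$. Thus $\chi=\max(\frac12,(1+G^2)^{-1})$. For $T=T_n$ large enough, $(Q_1)_{pp}$ is close in probability to this variable, whose law is non-degenerate and does not depend on $n$. \qed

\end{document}
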